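\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sig}{\sigma_z^{(k)}}
\newcommand{\Sk}{S_z^{(k)}}
\newcommand{\Hk}{H_z^{(k)}}
\newcommand{\F}{\mathcal F}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title[A criterion for the Vorono\"{\i} summation formula]{A necessary and sufficient condition for the Vorono\"{\i} summation formula for $\sigma_z^{(k)}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M06; Secondary 11N37, 42A24.\\
\textit{Keywords and phrases.} Vorono\"{\i} summation formula, generalized divisor function, Riesz means, equiconvergence.}

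\begin{abstract}
Let $\sig(n)=\sum_{d^k\mid n}d^z$. Dixit, Maji and Vatwani stated a Vorono\"{\i} summation formula for this function on a finite interval, for analytic test functions and $-1<\Re(z)<k$, and asked which other test functions are admissible. For every $k\in\mathbb N$ and every $z\in\mathbb C$, we characterize the integrable test functions for which the dual series converges, or is Riesz summable of a given order, and we evaluate its sum. In particular, the formula holds for all functions of bounded variation exactly when $-k/2<\Re(z)<1/2$. Outside this strip the series diverges even for a constant function, so the earlier range needs correction. After one explicit term is added, the formula holds for all functions of bounded variation exactly when $-1-k/2<\Re(z)<k+1/2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $0<\alpha<\beta<\infty$. The summation formula of Vorono\"{\i} \cite{voronoi} for the divisor function is
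\begin{equation}\label{classical}
\sideset{}{'}\sum_{\alpha\le n\le\beta}d(n)f(n)=\int_\alpha^\beta(2\gamma+\log t)f(t)\,dt+\sum_{n=1}^\infty d(n)\int_\alpha^\beta f(t)\,(4K_0-2\pi Y_0)(4\pi\sqrt{nt})\,dt.
\end{equation}
Here and below, $f$ is extended by zero outside $[\alpha,\beta]$, and a prime means that $f(n)$ is replaced by $\frac12(f(n+)+f(n-))$. The formula holds when $f$ has bounded variation \cite{wilton}. Other sufficient conditions are given in \cite{dixonferrar,hejhal,nasim}.

For $\sigma_z(n)$ with real $z$, Oppenheim \cite{oppenheim} expanded the summatory function in a Bessel series which converges for $|z|<1/2$ and is Riesz summable beyond that range. The analogue of \eqref{classical} for analytic $f$ and $|\Re(z)|<1/2$ is \cite[Theorem 6.1]{bdrz}. For Dirichlet series with functional equations of Hecke type, Riesz sum identities and summation formulas were developed by Chandrasekharan and Narasimhan \cite{cn}, Berndt \cite{berndt} and Hafner \cite{hafner}. Roy, Sahoo and Vatwani \cite{rsv} recently showed, for a class with several gamma factors, that Riesz sum identities of large order are equivalent to the functional equation.

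This paper concerns the functions
\[
\sig(n)=\sum_{d^k\mid n}d^z,\qquad \Sk(n)=\sum_{d^kl=n}l^{w},\qquad\text{where } w=\frac{1+z}{k}-1,
\]
with $k\in\mathbb N$ and $z\in\mathbb C$. The mean density of $\sig$ is
\[
M_z(t)=\zeta(k-z)+\tfrac1k\zeta(1+w)t^w .
\]
It is entire in $z$, and $M_{k-1}(t)=((k+1)\gamma+\log t)/k$. The relevant kernel is the generalized Hardy--Koshliakov integral
\begin{equation}\label{H}
\Hk(x)=\int_0^\infty t^{z-k}\cos(xt)\cos(t^{-k})\,dt\qquad(x>0,\ -1<\Re(z)<k),
\end{equation}
and the transform of a test function $f$ is
\begin{equation}\label{g}
g(y)=4(2\pi)^w\int_0^\infty f(t)\,t^w\Hk\big((2\pi)^{1+1/k}(yt)^{1/k}\big)\,dt.
\end{equation}
The main theorem of Dixit, Maji and Vatwani \cite[Theorem 2.2]{dmv} asserts\footnote{The factor $4$ in \eqref{g} is printed as $2$ there. The value $4$, which we derive in Proposition \ref{smooth}, agrees with \eqref{classical} and with Theorems 1.2 and 2.4 of \cite{dmv}.} that
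\begin{equation}\label{VSF}
\sideset{}{'}\sum_{\alpha\le n\le\beta}\sig(n)f(n)=\int_\alpha^\beta f(t)M_z(t)\,dt+\sum_{n=1}^\infty\Sk(n)g(n)
\end{equation}
when $f$ is analytic near $[\alpha,\beta]$, $\alpha,\beta\notin\mathbb Z$ and $-1<\Re(z)<k$. The case $z=0$, which concerns a divisor function of Wigert, is due to Koshliakov; see \cite[Theorem 1.2]{dmv}. The problem of extending \eqref{VSF} to non-analytic $f$ is raised in \cite[Section 7]{dmv}.

We solve this problem by giving a necessary and sufficient condition on $f\in L^1[\alpha,\beta]$, valid for all complex $z$ and all orders of Riesz summation. To our knowledge the condition is new even for \eqref{classical}. It also shows that \eqref{VSF} fails in part of the range stated in \cite{dmv}, and we give a corrected formula on a strip containing that whole range.

\section{Main results}
Lemma \ref{kernel} below continues $\Hk(x)$ to an entire function of $z$. Hence \eqref{g} makes sense for every $z\in\mathbb C$ and $f\in L^1[\alpha,\beta]$. For $\rho\ge0$, a series $\sum t_n$ is \emph{summable $(R,\rho)$} if $\sum_{n\le N}(1-n/N)^\rho t_n$ has a finite limit as the real variable $N$ tends to infinity. For $\rho=0$ this is ordinary convergence.

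Put
\[
q=k+1,\qquad c=2\pi q\,k^{-k/q},\qquad \kappa=\tfrac12+\max\{\Re(z),-\Re(z)/k\}.
\]
We use the Fourier transform of $f$ in the variable $u=t^{1/q}$, and the Riesz means of its inversion integral:
\[
\F(\xi)=\int_0^\infty f(u^q)e^{-i\xi u}\,du,\qquad
f_V^\rho(t)=\frac1{2\pi}\int_{-V}^V\big(1-|\xi/V|^q\big)^\rho\F(\xi)e^{i\xi t^{1/q}}\,d\xi.
\]
Define
\[
\mu(v)=v^{1/2}\Big(\zeta(1+z)(v/c)^z+\tfrac1k\zeta(1-z/k)(v/c)^{-z/k}\Big),
\]
with the limiting value $\frac qkv^{1/2}(\gamma+\log(v/c))$ at $z=0$. Call $z$ \emph{exceptional} if $\Re(z)=0$, $z\ne0$ and $k|\zeta(1+z)|=|\zeta(1-z/k)|$. Since $\zeta(s)\ne0$ for $\Re(s)>1$, every non-exceptional $z$ satisfies, as $v\to\infty$,
\begin{equation}\label{musize}
|\mu(v)|\asymp v^\kappa\quad(z\ne0),\qquad |\mu(v)|\asymp v^{1/2}\log v\quad(z=0).
\end{equation}
Finally, fix a smooth non-increasing function $\theta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

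\begin{theorem}\label{main}
Let $k\in\mathbb N$, $z\in\mathbb C$, $\rho\ge0$ and $f\in L^1[\alpha,\beta]$. If $z$ is not exceptional, then $\sum\Sk(n)g(n)$ is summable $(R,\rho)$ if and only if
\begin{enumerate}
\item[(A)] $\mu(|\xi|)\F(\xi)=o(|\xi|^\rho)$ as $\xi\to\pm\infty$, and
\item[(B)] $\sum_{\alpha\le n\le\beta}\sig(n)f_V^\rho(n)$ has a finite limit as $V\to\infty$.
\end{enumerate}
If $z$ is exceptional, the series is summable $(R,\rho)$ if and only if \textup{(A)}, \textup{(B)} and
\begin{enumerate}
\item[(C)] $\sum_{n\le N}\theta(cN^{1/q}-cn^{1/q})(1-n/N)^\rho\Sk(n)g(n)\to0$ as $N\to\infty$
\end{enumerate}
hold. In this case \textup{(C)} is automatic if $\F(\xi)=o(|\xi|^{\rho-1/2})$, and in particular if $\rho\ge1/2$.

Whenever the series is summable $(R,\rho)$, its sum satisfies
\begin{equation}\label{general}
\lim_{V\to\infty}\sum_{\alpha\le n\le\beta}\sig(n)f_V^\rho(n)=\int_\alpha^\beta f(t)M_z(t)\,dt+\sum_{n=1}^\infty\Sk(n)g(n).
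\end{equation}
\end{theorem}

For non-exceptional $z\neq0$, condition (A) says simply that $\F(\xi)=o(|\xi|^{\rho-\kappa})$. Condition (B) concerns classical Fourier inversion at finitely many points. For example, the series in \eqref{classical} converges if and only if (B) holds and
\[
\int_0^\infty f(u^2)e^{-i\xi u}\,du=o\big(|\xi|^{-1/2}/\log|\xi|\big).
\]

\begin{remark}
For $k=1$, all non-zero purely imaginary $z$ are exceptional. For $k\ge2$ the exceptional set is discrete, since it consists of zeros of $k^2\zeta(1+z)\zeta(1-z)-\zeta(1+z/k)\zeta(1-z/k)$, which does not vanish at $z=3$.
\end{remark}

The extra condition at exceptional points cannot be dropped.

\begin{proposition}\label{needC}
Let $z$ be exceptional and $\rho=0$. There is a continuous $f$ supported in $[\alpha,\beta]$ which satisfies \textup{(A)} and \textup{(B)}, but for which $\sum\Sk(n)g(n)$ diverges.
\end{proposition}

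The criterion gives the exact range of \eqref{VSF} for the usual classes of test functions.

\begin{corollary}\label{classes}
Let $\rho\ge0$, and interpret the series in \eqref{VSF} in the $(R,\rho)$ sense.
\begin{enumerate}
\item[(i)] Formula \eqref{VSF} holds for every $f$ of bounded variation on $[\alpha,\beta]$ if
\begin{equation}\label{strip}
-k(\rho+\tfrac12)<\Re(z)<\rho+\tfrac12 .
\end{equation}
For every other $z$, the series fails to be summable whenever such an $f$ has a jump. Jumps at $\alpha$ and $\beta$ count.
\item[(ii)] Let $f\in C^\infty[\alpha,\beta]$, and suppose that $j\geq0$ is the least integer for which $f^{(j)}(\alpha)$ and $f^{(j)}(\beta)$ are not both zero. Then \eqref{VSF} holds if and only if $\rho+j>\kappa-1$.
\item[(iii)] Let $0<\delta<1$. Then \eqref{VSF} holds for every $\delta$-H\"older function on $\mathbb R$ supported in $[\alpha,\beta]$ if and only if $\rho+\delta>\kappa$.
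\end{enumerate}
\end{corollary}

We also obtain the exact range of the expansion of the summatory function, which is derived informally in \cite[Section 2.1]{dmv}.

\begin{corollary}\label{summatory}
Let $\Re(z)>-1$, $x>0$, and let $g$ be the transform of the indicator function of $[0,x]$. Then $\sum\Sk(n)g(n)$ is summable $(R,\rho)$ if and only if \eqref{strip} holds, and in that case
\[
\sideset{}{'}\sum_{n\le x}\sig(n)=\int_0^xM_z(t)\,dt-\frac{\zeta(-z)}2+\sum_{n=1}^\infty\Sk(n)g(n).
\]
\end{corollary}

Just outside the strip of convergence, the divergence is caused by the mean density of $\Sk$, which is $M_z^*(y)=\zeta(1+z)y^w+\frac1k\zeta(1-z/k)y^{1/k-1}$. It can be removed explicitly.

\begin{theorem}\label{corrected}
For every $z\in\mathbb C$, $f\in L^1[\alpha,\beta]$ and $N>0$, the limit
\[
T(N)=\lim_{R\to\infty}\int_N^\infty\theta(y/R)M_z^*(y)g(y)\,dy
\]
exists. The formula
\begin{equation}\label{corr}
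\sideset{}{'}\sum_{\alpha\le n\le\beta}\sig(n)f(n)=\int_\alpha^\beta f(t)M_z(t)\,dt+\lim_{N\to\infty}\Big(\sum_{n\le N}\Sk(n)g(n)+T(N)\Big),
\end{equation}
with $N$ real, holds for every $f$ of bounded variation on $[\alpha,\beta]$ if and only if
\[
-1-\tfrac k2<\Re(z)<k+\tfrac12 .
\]
\end{theorem}

\subsection{The results in the context of earlier work}
By Corollary \ref{classes}(i), the series in \cite[Theorem 2.2]{dmv} diverges for $f=1$ when $\frac12\le\Re(z)<k$, and also when $k=1$ and $-1<\Re(z)\le-\frac12$. The proof given there interchanges a sum with integrals along paths ending on the real axis, where uniform convergence is not available. In particular, the restriction $|\Re(z)|<\frac12$ in \cite[Theorem 6.1]{bdrz} is necessary, contrary to \cite[Corollary 2.3]{dmv}. Theorem \ref{corrected} replaces these statements on a larger strip, for a larger class of functions, and with integer endpoints allowed.

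For $k=1$ and real $z$, the positive part of Corollary \ref{summatory} goes back to Oppenheim \cite{oppenheim}, and a modified series reaching beyond $|z|<\frac12$ was used by Meurman \cite{meurman}. Comparing a Vorono\"{\i} series with a trigonometric expansion is also a classical idea; it underlies \cite{cn,hafner}. Here we make the comparison with an error that is uniformly bounded on $L^1$, which allows both directions of Theorem \ref{main} to be proved. The non-local obstruction (A) resembles the Pinsky phenomenon for multiple Fourier series; see \cite{kn} for its relation to lattice point problems.

\section{Preliminaries}
Implied constants may depend on $k,z,\rho,\alpha,\beta,\varepsilon$, on fixed cutoff functions and on orders of differentiation.

We use the stationary phase expansion \cite[Chapter VIII, \S1.3]{stein}: for $h\in C_c^\infty(\mathbb R)$ and $X\geq1$,
\begin{equation}\label{sp}
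\int_{\mathbb R} h(s)e^{\pm iXs^2/2}\,ds=\sqrt{\frac{2\pi}X}\,e^{\pm i\pi/4}\Big(h(0)\pm\frac{ih''(0)}{2X}+e_\pm(X)\Big),\qquad e_\pm^{(j)}(X)\ll X^{-2-j}.
\end{equation}
We also use Wiener's theorem that a finite measure whose Fourier transform tends to zero at infinity has no atoms, and Besicovitch's theorem \cite{besicovitch} that the positive $q$-th roots of distinct $q$-th-power-free positive integers are linearly independent over $\mathbb Q$.

\begin{lemma}\label{hyperbola}
Let $s\in\mathbb C$, $\eta=\Re(s)$ and $\varepsilon>0$. For $x\ge1$,
\[
\sum_{n\le x}\sigma_s^{(k)}(n)-\int_1^xM_s(t)\,dt\ll_s x^{(1+\eta)/q}+x^\varepsilon+x^{\eta/k+\varepsilon}.
\]
\end{lemma}
\begin{proof}
For $Y\ge1$ we have $\sum_{l\le Y}l^r=Y^{1+r}/(1+r)+\zeta(-r)+O(Y^{\Re(r)})$, locally uniformly in $r\in\mathbb C$; the singularity at $r=-1$ is removable. Let $s\ne-1,k-1$, and put $U=x^{1/q}$ and $E=U^{1+\eta}+\sum_{d\le U}d^\eta+\sum_{l\le U}(x/l)^{\eta/k}$. The pairs $(d,l)$ with $d^kl\le x$ and $d\le U$ contribute
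\[
\sum_{d\le U}d^s\big(xd^{-k}+O(1)\big)=\zeta(k-s)x-\frac{U^{2+s}}{k-1-s}+O(E).
\]
The remaining pairs contribute
\[
\frac1{1+s}\sum_{l\le U}\Big((x/l)^{\frac{1+s}k}-U^{1+s}\Big)+O(E)=\frac{\zeta(\frac{1+s}k)}{1+s}x^{\frac{1+s}k}+\frac{U^{2+s}}{k-1-s}+O(E).
\]
Hence the difference in the lemma is $O(E)$, and $E$ satisfies the stated bound. The difference is entire in $s$, and the implied constant stays bounded near $s=k-1$, so that case follows by continuity. For $s=-1$, apply the maximum principle on a small circle about $-1$.
\end{proof}

The next lemma is a smooth form of the limitation theorem for Riesz means \cite{hardyriesz}.

\begin{lemma}\label{limitation}
Let $\sum t_n$ be summable $(R,\rho)$, and let $j=\lfloor\rho\rfloor+2$. Then
\[
\sum_nt_n\phi(cn^{1/q}-V)=o(V^\rho)\qquad(V\to\infty),
\]
uniformly for $\phi\in C_c^\infty(-3,3)$ with $\|\phi\|_{C^j}\le1$.
\end{lemma}
\begin{proof}
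Let $L$ be the sum, so that $C(y):=\sum_{n\le y}(y-n)^\rho t_n-Ly^\rho=o(y^\rho)$. Put $N=(V/c)^q$, $Y=N/V$ and $\Phi(y)=\phi(cy^{1/q}-V)$. Then $\Phi$ is supported in $|y-N|\ll Y$, and $\Phi^{(i)}\ll Y^{-i}$ for $i\le j$. With $\delta=j-\rho-1\in(0,1]$, define
\[
\Psi(y)=\frac{(-1)^j}{\Gamma(\delta)\Gamma(\rho+1)}\int_y^\infty(s-y)^{\delta-1}\Phi^{(j)}(s)\,ds.
\]
The beta integral gives $\Phi(x)=\int_x^\infty(y-x)^\rho\Psi(y)\,dy$ for $x\ge0$. The function $\Psi$ vanishes to the right of the support of $\Phi$, and
\[
\Psi(y)\ll Y^{-\rho-1}(1+|y-N|/Y)^{-\rho-2}.
\]
This is immediate for $|y-N|\ll Y$, and follows from $j$ integrations by parts otherwise. Since $\Phi(0)=0$, we get $\sum t_n\Phi(n)=\int_0^\infty C(y)\Psi(y)\,dy$. The range $y\ge N/2$ contributes $o(N^\rho Y^{-\rho})=o(V^\rho)$, and the rest contributes $O(1/V)$.
\end{proof}

\section{The Hardy--Koshliakov integral $H_z^{(k)}(x)$ for complex $z$}
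\subsection{Continuation and asymptotics}
For $-1<\Re(z)<k$, the leading term of the following expansion is given in \cite[Section 4.5]{dmv}. We also need the form of the second term and bounds for derivatives.

\begin{lemma}\label{kernel}
The function $\Hk(x)$ extends to a function that is entire in $z$ and smooth in $x>0$. Locally uniformly in $z$,
\begin{equation}\label{small}
\Hk(x)\ll(1+x^{k-1-\Re(z)})\log(2/x)\qquad(0<x\le1).
\end{equation}
Define $W_z$ by
\begin{equation}\label{W}
\Hk(x)=\frac{\pi}{2\sqrt{kX}}\Big(\frac qX\Big)^wW_z(X),\qquad X=q(x/k)^{k/q}.
\end{equation}
Then $W_z(X)=e^{iX}\psi_+(X)+e^{-iX}\psi_-(X)$, where $\psi_\pm$ are smooth and, for some constant $c_z$,
\begin{equation}\label{symbol}
\frac{d^j}{dX^j}\Big(\psi_\pm(X)-\frac{e^{\pm i\pi/4}}{\sqrt{2\pi}}\Big(1\pm\frac{ic_z}X\Big)\Big)\ll X^{-2-j}
\end{equation}
for every $j\geq0$ and for $X$ bounded away from zero.
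\end{lemma}
\begin{proof}
Choose $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}t)=1$ for $t>0$, and insert this partition in \eqref{H}. After the substitution $t=2^j\tau$, the phases in the $j$-th piece are $\pm2^jx\tau\pm2^{-jk}\tau^{-k}$. For bounded $x$ and any $\ell$, this piece is
\[
\ll2^{j(\Re(z)+1-k)}(1+2^jx+2^{-jk})^{-\ell}.
\]
Indeed, this follows by integration by parts unless $2^jx\asymp2^{-jk}$, and in that case both quantities are bounded. The sum over $j$ therefore converges locally uniformly in $(z,x)$, and so do its $x$-derivatives. This gives the continuation and \eqref{small}. By uniqueness of continuation, any dilate of the partition gives the same function.

The substitution $t=(k/x)^{1/q}\tau$ now gives, in the same dyadic sense,
\[
W_z(X)=\frac{\sqrt{kX}}{2\pi}\sum_\pm\sum_{\epsilon=\pm1}\int_0^\infty\tau^{z-k}\exp\Big(\pm iX\,\frac{k\tau+\epsilon\tau^{-k}}q\Big)\,d\tau.
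\]
The only stationary point is $\tau=1$, with $\epsilon=1$. The pieces other than those with $j=0$, $\epsilon=1$ sum to a function which decays rapidly with all its derivatives, and we absorb it in $e^{iX}\psi_+$. In the two remaining pieces, substitute $(k\tau+\tau^{-k})/q=1+ks^2/2$, for which $d\tau/ds=1$ at $s=0$. Then \eqref{sp}, with $kX$ in place of $X$, gives \eqref{symbol}.
\end{proof}

\subsection{Smooth test functions}
For $-1<\Re(z)<k$, the next formula is contained in \cite[Theorem 2.4]{dmv}. We prove it for all $z$ by applying Poisson summation twice.

\begin{proposition}\label{smooth}
Let $f\in C_c^\infty[0,\infty)$ be constant near $0$. If $f(0)=0$ or $\Re(z)>-1$, then
\[
\sum_{n=1}^\infty\sig(n)f(n)=-\tfrac12\zeta(-z)f(0)+\int_0^\infty f(t)M_z(t)\,dt+\sum_{n=1}^\infty\Sk(n)g(n),
\]
and the last series converges absolutely.
\end{proposition}
\begin{proof}
The function $f_c(\xi)=2\int_0^\infty f(t)\cos(2\pi\xi t)\,dt$ is Schwartz. Thus $h(x)=x^{z-k}f_c(x^{-k})$ vanishes to infinite order at $0$, and $h^{(j)}(x)\ll x^{\Re(z)-k-j}$ for $x\ge1$. For $\Re(z)<k-1$, put
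\[
g_1(y)=2\int_0^\infty h(x)\cos(2\pi y^{1/k}x)\,dx.
\]
Repeated integration by parts continues $g_1$ to an entire function of $z$. It also shows that $g_1$ decays rapidly in $y$, locally uniformly in $z$.

We claim that $g_1=g$. Suppose first that $-1<\Re(z)<k-1$. Restrict the integral to $x>\varepsilon$, insert the definition of $f_c$, interchange the integrals and put $x=(2\pi t)^{1/k}\tau$. We obtain \eqref{g}, with the integral \eqref{H} truncated from below. These truncated integrals are uniformly bounded for bounded arguments, as one sees by writing $\tau^{z-k}\cos(\tau^{-k})=-\frac1k\tau^{z+1}(\sin\tau^{-k})'$ on $(0,1)$. Since $\Re(w)>-1$, dominated convergence gives $g_1=g$. The claim follows in general by analytic continuation, using \eqref{small} if $f(0)\ne0$.

Now let $\Re(z)<-1$. Poisson summation gives
\begin{align*}
\sum_{l\ge1}f(d^kl)&=-\tfrac12f(0)+d^{-k}\int_0^\infty f(t)\,dt+d^{-k}\sum_{j\ge1}f_c(jd^{-k}),\\
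\sum_{d\ge1}d^{z-k}f_c(jd^{-k})&=j^{(z-k)/k}\sum_{d\ge1}h(dj^{-1/k})=j^w\Big(\int_0^\infty h(x)\,dx+\sum_{r\ge1}g_1(r^kj)\Big).
\end{align*}
Multiply the first identity by $d^z$, sum over $d$ and insert the second. The double sum converges absolutely because $\sum_j|f_c(jd^{-k})|\ll d^k$.

Let $\tilde f$ be the meromorphic continuation of the Mellin transform of $f$. For $\Re(s)>0$, the Mellin transform of $f_c$ is $2(2\pi)^{-s}\Gamma(s)\cos(\pi s/2)\tilde f(1-s)$. Taking $s=-w$ and using the functional equation of $\zeta$, we get $\zeta(-w)\int_0^\infty h=\frac1k\zeta(1+w)\tilde f(1+w)$. Therefore
\[
\sum_n\sig(n)f(n)=-\tfrac12\zeta(-z)f(0)+\zeta(k-z)\tilde f(1)+\tfrac1k\zeta(1+w)\tilde f(1+w)+\sum_n\Sk(n)g_1(n).
\]
Analytic continuation in $z$ completes the proof.
\end{proof}

\subsection{The dual identity}
Let $z^*=k-1-z$. Then $\Sk(n)=n^w\sigma_{z^*}^{(k)}(n)$ and $M_z^*(y)=y^wM_{z^*}(y)$. Put $a=\alpha^{1/q}$, $b=\beta^{1/q}$ and
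\[
F(u)=u^{z+1/2}f(u^q),\qquad G(v)=\int_a^bF(u)W_z(uv)\,du,\qquad\lambda_z=c^{1/2}k^{(1+z)/q-1/2}.
\]
Note that $\lambda_z\lambda_{z^*}=c$. Substituting \eqref{W} and $t=u^q$ in \eqref{g} gives
\begin{equation}\label{gG}
y^wg(y)=\lambda_z\,y^{-(z^*+1/2)/q}\,G(cy^{1/q}).
\end{equation}
Let $u_n=n^{1/q}$, $v_n=cu_n$ and
\[
a_n=\sig(n)u_n^{-z-1/2},\qquad b_n=\lambda_z\sigma_{z^*}^{(k)}(n)u_n^{-z^*-1/2},\qquad m(v)=\lambda_zqc^{-3/2}\mu(v).
\]
With $v=cy^{1/q}$ we have $m(v)\,dv=\lambda_zy^{-(z^*+1/2)/q}M_{z^*}(y)\,dy$. Consequently
\[
\Sk(n)g(n)=b_nG(v_n),\qquad M_z^*(y)g(y)\,dy=m(v)G(v)\,dv .
\]
Also $m^{(j)}(v)\ll v^{\kappa-j}\log(2v)$ for $v\ge1$. Define the measures
\[
\nu=\sum_nb_n\delta_{v_n},\qquad\nu_0=\nu-m(v)\,dv.
\]

\begin{lemma}\label{duallemma}
For $\Phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{dual}
\int\Phi\,d\nu_0=\sum_{n=1}^\infty a_n\int_0^\infty\Phi(v)W_{z^*}(u_nv)\,dv.
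\end{equation}
There is an integer $\ell_0=\ell_0(k,z)$ such that, for $V\ge10$ and $\Phi$ supported in $[V-3,V+3]$,
\begin{equation}\label{local}
\int\Phi\,d\nu_0\ll\|\Phi\|_{C^{\ell_0}}.
\end{equation}
Moreover, for every interval $I\subset[V-2,V]$ and small $\varepsilon>0$,
\begin{equation}\label{interval}
\nu_0(I)\ll V^{1/2}+V^{\Re(z)-k+1/2+\varepsilon}+V^{1/2-(1+\Re(z))/k+\varepsilon}\ll V^\kappa.
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition \ref{smooth} and \eqref{gG}, with $z^*$ in place of $z$, to $\lambda_zt^{-(z^*+1/2)/q}\Phi(ct^{1/q})$. This gives \eqref{dual}. If $\Phi$ is supported in $[V-3,V+3]$, then \eqref{symbol} and integration by parts bound the $n$-th integral by $O(u_n^{-\ell}\|\Phi\|_{C^\ell})$. Since $a_n$ grows at most polynomially, \eqref{local} follows. Finally, \eqref{interval} follows from Lemma \ref{hyperbola} with $s=z^*$ and partial summation.
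\end{proof}

\section{The summation formula for integrable functions: Proof of Theorem \ref{main}}
Let $V=cN^{1/q}\ge10$. Put $r_V(v)=(1-(v/V)^q)^\rho$ for $0\le v\le V$, and $r_V(v)=0$ for $v>V$. On $[0,V]$ we have
\begin{equation}\label{rV}
r_V(v)=V^{-\rho}(V-v)^\rho Q(v/V),\qquad Q(y)=(1+y+\dots+y^k)^\rho.
\end{equation}
The function $\omega_V(v)=(1-\theta(v))(1-\theta(V-v))r_V(v)$ is smooth and supported in $[1,V-1]$. By the monotonicity of $r_V$ and \eqref{rV}, we have $\|\omega_V^{(j)}\|_1\ll1$ for every $j\ge1$. Define
\begin{align*}
\mathcal R(V)&=\sum_nb_nr_V(v_n)G(v_n),&\mathcal E(V)&=\sum_nb_n\theta(V-v_n)r_V(v_n)G(v_n),\\
\Sigma(V)&=\sum_{\alpha\le n\le\beta}\sig(n)f_V^\rho(n),&\mathcal P(V)&=\int_0^\infty(1-\theta(4v/V))\omega_V(v)m(v)G(v)\,dv.
\end{align*}
Thus $\mathcal R$ is the Riesz mean of the Vorono\"{\i} series, $\Sigma$ is the sum in (B), and $\mathcal E$ is the sum in (C).

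\subsection{An equiconvergence formula}
\begin{proposition}\label{equi}
For every $z\in\mathbb C$, $\rho\geq0$ and $f\in L^1[\alpha,\beta]$, as $V\to\infty$,
\begin{equation}\label{master}
\mathcal R(V)=\Sigma(V)-\int_\alpha^\beta f(t)M_z(t)\,dt+\mathcal P(V)+\mathcal E(V)+o(1).
\end{equation}
\end{proposition}
\begin{proof}
If $f\in C_c^\infty(\alpha,\beta)$, then $G$ and $\F$ decay rapidly. Hence $\mathcal P$ and $\mathcal E$ tend to zero, $f_V^\rho(n)\to f(n)$, and \eqref{master} follows from Proposition \ref{smooth}. By density, it suffices to prove that
\begin{equation}\label{bounded}
\mathcal R(V)-\mathcal E(V)-\mathcal P(V)-\Sigma(V)\ll\|f\|_1
\end{equation}
uniformly in $V$ and $f$.

Since $v_1=c>2$, we have $\mathcal R-\mathcal E=\int\omega_VG\,d\nu$. Applying \eqref{dual} to $\Phi(v)=\omega_V(v)W_z(uv)$ gives
\begin{equation}\label{split}
\mathcal R(V)-\mathcal E(V)=\int_0^\infty\omega_V\,mG\,dv+\int_a^bF(u)\sum_na_nI_n(u)\,du,
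\end{equation}
where $I_n(u)=\int_0^\infty\omega_V(v)W_z(uv)W_{z^*}(u_nv)\,dv$. All the estimates below are uniform for $u\in[a,b]$.

The amplitudes $\theta(4v/V)\omega_V(v)m(v)\psi_\pm(uv)$ are supported in $[1,V/2]$ and have $j$-th derivatives $O(v^{\kappa+1-j})$. Integrating by parts $j>\kappa+2$ times against $e^{\pm iuv}$ shows that the first integral in \eqref{split} is $\mathcal P(V)+O(\|f\|_1)$.

By Lemma \ref{kernel}, $I_n(u)$ is a sum of four integrals with phases $(\pm u\pm u_n)v$. For $j\ge2$, the $j$-th derivatives of their amplitudes have $L^1$ norm $O(1)$, uniformly in $n$ and $V$. Thus $I_n(u)\ll u_n^{-j}$ for $u_n>2b$, and these $n$ contribute $O(\|f\|_1)$ in total.

For the finitely many remaining $n$, the phases $\pm(u+u_n)v$ contribute $O(1)$ for the same reason. By \eqref{symbol}, the other two terms of $W_z(uv)W_{z^*}(u_nv)$ add up to
\[
\frac1\pi\cos((u-u_n)v)-\frac1\pi\Big(\frac{c_z}u-\frac{c_{z^*}}{u_n}\Big)\frac{\sin((u-u_n)v)}v+O(v^{-2}).
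\]
The second term contributes $O(1)$, because the sine integral is bounded and $\|\omega_V'\|_1\ll1$. Since $\|\omega_V-r_V\|_1\le4$, we obtain
\[
I_n(u)=D_V(u-u_n)+O(1),\qquad D_V(x)=\frac1\pi\int_0^Vr_V(v)\cos(xv)\,dv\ll\frac1{|x|}.
\]
In particular, $I_n(u)\ll1$ if $u_n\notin[a,b]$. If $u_n\in[a,b]$, then
\[
a_nu^{z+1/2}D_V(u-u_n)=\sig(n)D_V(u-u_n)+O(1).
\]
As $\int_a^b f(u^q)D_V(u-u_n)\,du=f_V^\rho(n)$, this proves \eqref{bounded}.
\end{proof}

\subsection{Sufficiency}
For an integer $\ell\ge2$, put
\[
\Omega_\ell(V)=\int_{\mathbb R}\frac{|\F(V+x)|+|\F(-V-x)|}{(1+|x|)^\ell}\,dx.
\]
This tends to zero as $V\to\infty$, by the Riemann--Lebesgue lemma. For $B\in C^\ell[a/2,2b]$,
\begin{equation}\label{multiplier}
\int_a^bF(u)B(u)e^{\pm iuV}\,du\ll\|B\|_{C^\ell}\,\Omega_\ell(V).
\end{equation}
To see this, multiply $u^{z+1/2}B(u)$ by a fixed cutoff in $C_c^\infty(a/2,2b)$ equal to $1$ on $[a,b]$, and write the product as a Fourier integral. In particular, by Lemma \ref{kernel},
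\begin{equation}\label{Gbound}
G^{(j)}(v)\ll\Omega_\ell(V)\qquad(|v-V|\le3,\ j\geq0).
\end{equation}

Let $\Lambda(\xi)=1+|\xi|^{-\rho}|m(|\xi|)|$ for $|\xi|\ge1$, and $\Lambda(\xi)=\Lambda(1)$ otherwise. If $\Re(z)\ne0$, then $\Lambda(\xi)\asymp(1+|\xi|)^{\max\{\kappa-\rho,0\}}$. If $\Re(z)=0$, then $\Lambda$ is Lipschitz. In both cases
\begin{equation}\label{moderate}
\Lambda(\xi+x)\ll(1+|x|)^{\kappa+1}\Lambda(\xi).
\end{equation}
Condition (A) says that $\Lambda\F\to0$ at infinity. By \eqref{moderate} and dominated convergence, it implies that $\Lambda(V)\Omega_\ell(V)\to0$ for $\ell>\kappa+2$.

\begin{lemma}\label{boundary}
For every $\ell\geq2$,
\[
\mathcal P(V)\ll\Lambda(V)\Omega_\ell(V),\qquad\mathcal E(V)\ll\big(\Lambda(V)+V^{\kappa-\rho}\big)\Omega_\ell(V).
\]
\end{lemma}
\begin{proof}
Put $v=V-x$ and use \eqref{rV}. Then $\mathcal P(V)=\sum_\pm\int F(u)B_\pm(u)e^{\pm iuV}du$, where
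\begin{align*}
B_\pm(u)&=V^{-\rho}\int_1^{3V/4}x^\rho(1-\theta(x))\,m(V-x)\,p_\pm(u,x)e^{\mp iux}\,dx,\\
p_\pm(u,x)&=(1-\theta(4-4x/V))\,Q(1-x/V)\,\psi_\pm(u(V-x)).
\end{align*}
The integrand vanishes to infinite order at both endpoints. Let $K=|m(V)|+V^{\kappa-1}\log V$. For $u\in[a/2,2b]$, $1\le x\le3V/4$ and $i,j\ge0$, we have
\[
\partial_u^i\partial_x^jp_\pm(u,x)\ll x^{-j},\qquad\partial_x^jm(V-x)\ll Kx^{1-j}.
\]
Differentiate $B_\pm$ up to $\ell$ times and integrate by parts more than $\rho+\ell+2$ times. This gives $\|B_\pm\|_{C^\ell}\ll V^{-\rho}K$. For large $V$, the quantity $V^{\kappa-1}\log V$ is $O(|m(V)|)$ if $\Re(z)\ne0$, and is $O(1)$ if $\Re(z)=0$. Hence $V^{-\rho}K\ll\Lambda(V)$, and \eqref{multiplier} gives the first bound.

By \eqref{Gbound}, the supremum and the total variation of $\theta(V-v)r_V(v)G(v)$ on $[V-2,V]$ are $O(V^{-\rho}\Omega_\ell(V))$. By \eqref{interval}, $\nu(I)\ll|m(V)|+V^\kappa$ for every subinterval $I$. Partial summation gives the second bound.
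\end{proof}

Thus (A) implies $\mathcal P(V)\to0$. By \eqref{master}, conditions (A), (B) and (C) together imply summability and \eqref{general}, for every $z$.

If $z$ is not exceptional, then $V^{\kappa-\rho}\ll\Lambda(V)$ by \eqref{musize}, so (C) follows from (A). If $z$ is exceptional, then $\mathcal E(V)\ll(1+V^{1/2-\rho})\Omega_\ell(V)$, so (C) follows from $\F(\xi)=o(|\xi|^{\rho-1/2})$.

\subsection{Necessity}
Let $z$ be arbitrary, and suppose that $\mathcal R(V)$ has a finite limit. We prove (A), (B) and (C) in turn.

Apply Lemma \ref{limitation} with $t_n=b_nG(v_n)$. By \eqref{local} and \eqref{Gbound}, replacing $\nu$ by $m(v)\,dv$ in the resulting estimate costs $o(1)$. Hence
\[
\int\phi(x)m(V+x)G(V+x)\,dx=o(V^\rho),
\]
uniformly for $\phi\in C_c^\infty(-3,3)$ with $\|\phi\|_{C^{\ell_1}}\le1$, where $\ell_1=\max\{\ell_0,\lfloor\rho\rfloor+2\}$.

Now fix a Schwartz function $\phi$. A partition of unity by integer translates splits $\phi(x)\theta(8|x|/V)$ into pieces whose $C^{\ell_1}$ norms have a bounded sum. Applying the last estimate to each piece, at a point $V+l\asymp V$, gives
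\begin{equation}\label{schwartz}
\int\phi(x)\theta(8|x|/V)m(V+x)G(V+x)\,dx=o(V^\rho).
\end{equation}
The left side equals $\sum_\pm\int F(u)B_\pm(u)e^{\pm iuV}du$, where now
\begin{align*}
B_\pm(u)&=\int\phi(x)\theta(8|x|/V)m(V+x)\psi_\pm(u(V+x))e^{\pm iux}\,dx\\
&=\frac{e^{\pm i\pi/4}}{\sqrt{2\pi}}\,m(V)\int\phi(x)e^{\pm iux}\,dx+O(V^{\kappa-1}\log V).
\end{align*}
By \eqref{symbol} and the bounds for $m$ and $m'$, the error estimate holds in $C^\ell[a/2,2b]$ for every $\ell$.

Choose $\phi$ so that $\int\phi(x)e^{iux}dx$ equals $u^{-z-1/2}$ on $[a,b]$ and vanishes on $[-b,-a]$. Using \eqref{schwartz} for both $\phi(x)$ and $\phi(-x)$, together with \eqref{multiplier}, we obtain
\begin{equation}\label{bootstrap}
m(V)\F(\pm V)=o(V^\rho)+O\big(V^{\kappa-1}(\log V)\,\Omega_\ell(V)\big).
\end{equation}
If $\Re(z)=0$, then $\kappa=\frac12$ and (A) follows. Otherwise \eqref{musize} gives
\[
\F(\pm V)=o(V^{\rho-\kappa})+O(V^{-1/2}\Omega_\ell(V)).
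\]
Suppose that $\F(\pm V)\ll_f V^{\rho-\kappa}+V^{-j/2}$, which is true for $j=0$. For large $\ell$ the same bound holds for $\Omega_\ell(V)$, so the last display gives the bound with $j+1$ in place of $j$. After finitely many steps we reach $\Omega_\ell(V)\ll_f V^{\rho-\kappa}$. One more application gives $\F(\pm V)=o(V^{\rho-\kappa})$. This proves (A), and hence $\mathcal P(V)\to0$.

To prove (B), take $\phi_0\in C_c^\infty(0,1)$ with integral $1$. Then
\[
\int\phi_0(x)\mathcal E(V+x)\,dx=\sum_nt_n\phi_V(v_n-V),\qquad\phi_V(s)=\int_0^2\phi_0(s+y)\theta(y)\,r_{V+s+y}(V+s)\,dy.
\]
By \eqref{rV}, $\phi_V$ is smooth and supported in $[-2,1]$, and each of its $C^j$ norms is $O(V^{-\rho})$. So this average of $\mathcal E$ tends to zero, by Lemma \ref{limitation}.

On the other hand, $\Sigma(V+x)-\Sigma(V)\to0$ uniformly for $0\le x\le1$. Indeed, $r_{V+x}-r_V$ is non-negative, has integral at most $1$ and tends to zero uniformly on bounded sets, while $\F$ tends to zero at infinity. Averaging \eqref{master} at $V+x$ against $\phi_0(x)$ therefore shows that $\Sigma(V)$ converges and that \eqref{general} holds. Finally, \eqref{master} gives $\mathcal E(V)\to0$, which is (C). This completes the proof of Theorem \ref{main}. \qed

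\section{Sharp ranges and the corrected formula}
\subsection{Proofs of Corollaries \ref{classes} and \ref{summatory}}
Note that \eqref{strip} is equivalent to $\rho>\kappa-1$. Note also that a bound $\F(\xi)\ll|\xi|^{-\delta}$ with $\delta+\rho>\kappa$ implies (A) and (C).

(i) If $f$ has bounded variation, then $\F(\xi)\ll|\xi|^{-1}$. By the Dirichlet--Jordan theorem and the regularity of Riesz means, $f_V^\rho(n)\to\frac12(f(n+)+f(n-))$. This proves \eqref{VSF} when $\rho>\kappa-1$. If $\rho\le\kappa-1$, then $\Re(z)\ne0$, and summability forces $\xi\F(\xi)\to0$. Since $i\xi\F(\xi)$ is the Fourier transform of the measure $d(f(u^q))$, Wiener's theorem shows that $f$ has no jump.

(ii) Integration by parts gives $\F(\xi)=\xi^{-j-1}(C_1e^{-ia\xi}+C_2e^{-ib\xi})+O(|\xi|^{-j-2})$ with $(C_1,C_2)\ne(0,0)$. Thus $\F(\xi)$ is $O(|\xi|^{-j-1})$ but not $o(|\xi|^{-j-1})$, and Theorem \ref{main} gives the assertion.

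(iii) A $\delta$-H\"older function satisfies $\F(\xi)\ll|\xi|^{-\delta}$, and $f_V^\rho(n)\to f(n)$ by Dini's test. This proves sufficiency. For the converse, choose $T_j\geq1$ with $T_{j+1}\ge2T_j$ and $|\mu(T_j)|\gg T_j^\kappa$, which is possible for every $z$. Take $\phi\in C_c^\infty(a,b)$ with integral $1$, and put
\[
f(u^q)=\phi(u)\sum_jT_j^{-\delta}e^{iT_ju}.
\]
This lacunary series is $\delta$-H\"older, and $\F(T_j)\sim T_j^{-\delta}$. Hence (A) fails when $\rho+\delta\le\kappa$.

For Corollary \ref{summatory}, write the indicator function of $[0,x]$ as $\theta(4t/x)$ plus a function of bounded variation on $[x/4,x]$ with a jump at $x$. Apply Proposition \ref{smooth} to the first summand and part (i) to the second. \qed

\subsection{Proof of Theorem \ref{corrected}}
Take $\rho=0$. The amplitudes
\[
(1-\theta(4v/V))\,\theta((v/c)^q/R)\,m(v)\psi_\pm(uv)
\]
are supported in $v\ge V/4$ and have $j$-th derivatives $O(v^{\kappa+1-j})$, uniformly in $R$ and $V$. Integration by parts and dominated convergence show that
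\[
Z(V)=\lim_{R\to\infty}\int_0^\infty(1-\theta(4v/V))\,\theta((v/c)^q/R)\,m(v)G(v)\,dv
\]
exists and tends to zero as $V\to\infty$. It follows that $T(N)$ exists for all $N>0$ and is continuous in $N$. From the definitions,
\[
\mathcal P(V)+\mathcal E(V)+T(N)=Z(V)+\int_{(V-2,V]}\theta(V-v)G(v)\,d\nu_0(v).
\]
Suppose that $f$ has bounded variation and $-1-k/2<\Re(z)<k+1/2$. Then $G(v)$ and $G'(v)$ are $O(1/v)$ by \eqref{Gbound}, while $\nu_0(I)=o(V)$ uniformly for $I\subset[V-2,V]$ by \eqref{interval}. The last integral therefore tends to zero, and \eqref{master} gives \eqref{corr}.

Now suppose that $z$ lies outside this strip. We first note that $|b_n|\gg v_n$ along an infinite sequence. If $\Re(z)\ge k+\frac12$, take $n=p$ prime; then $|b_n|\asymp u_n^{-\Re(z^*)-1/2}$ and $\Re(z^*)\le-\frac32$. If $\Re(z)\le-1-\frac k2$, take $n=p^k$; then $|b_n|\asymp u_n^{\Re(z^*)/k-1/2}$ and $\Re(z^*)\ge\frac{3k}2$.

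The mean of $\sin^2(uv_n+\pi/4)$ over $u\in(a,b)$ tends to $\frac12$. Hence there is $u_*\in(a,b)$ such that $\sin(u_*v_n+\pi/4)$ does not tend to zero along this sequence. Let $F$ be smooth on $[a,u_*]$, zero near $a$, equal to $1$ at $u_*$, and zero on $(u_*,b]$. Integration by parts gives
\[
G(v)=\sqrt{2/\pi}\,v^{-1}\sin(u_*v+\pi/4)+O(v^{-2}).
\]
Thus the terms $b_nG(v_n)$ do not tend to zero. Since $T$ is continuous, the limit in \eqref{corr} does not exist. \qed

\subsection{Proof of Proposition \ref{needC}}
Consider the continuous functions $f$ supported in $[\alpha,\beta]$ for which $\F\in L^1$ and $\Lambda\F\to0$ at infinity. They form a Banach space with norm $\|f\|=\|\F\|_1+\|\Lambda\F\|_\infty$, and all of them satisfy (A) and (B). Suppose that the series converges for all of them. By the uniform boundedness principle, $\mathcal R(V)\ll\|f\|$ uniformly in $V$.

Since $z$ is exceptional, $m$ has arbitrarily large zeros, and $m'(v)\ll v^{-1/2}$. So there are intervals $J_i$, tending to infinity and with lengths tending to infinity, on which $|m|\le1$. For $T\in J_i$, take $F(u)=\phi(u)e^{-iTu}$, where $\phi\in C_c^\infty(a,b)$ is fixed and has integral $1$. Then $\|f\|\ll1$ by \eqref{moderate}. By Lemma \ref{kernel}, there is a fixed $\delta>0$ such that $|G|\gg1$ and $G'\ll1$ on $[T,T+\delta]$ for large $T$. Partial summation now shows that $\nu(I)\ll1$, and hence $\nu_0(I)\ll1$, for all intervals $I\subset[T,T+\delta]$.

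Fix a non-negative $\Phi\in C_c^\infty(0,1)$ with integral $1$, and let $U>1/\delta$. By the previous paragraph, $\int\Phi(U(v-T))\,d\nu_0(v)\ll1$, with a constant independent of $U$. By \eqref{dual} and \eqref{symbol}, this integral equals $\sqrt{2/\pi}\,\Pi(T)+O_U(1/T)$, where
\[
\Pi(T)=\sum_na_nh_n\cos(u_nT+\vartheta_n),\qquad h_ne^{i\vartheta_n}=e^{i\pi/4}\int\Phi(Ux)e^{iu_nx}\,dx,\quad h_n\ge0.
\]
The series converges absolutely, and $h_n\ge1/(2U)$ when $u_n\le U$.

For signs $\epsilon_p=\pm1$, consider the non-negative Riesz product $\prod_{p\le U^q}(1+\epsilon_p\cos(u_pT+\vartheta_p))$ over primes $p$. By Besicovitch's theorem, its mean over $J_i$ tends to $1$, and the mean of its product with $\Pi$ tends to $\frac12\sum_{p\le U^q}\epsilon_pa_ph_p$. This sum is therefore bounded independently of $U$ and of the signs. Choosing the signs according to the real parts of $a_p$, and then according to the imaginary parts, gives
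\[
\sum_{p\le U^q}|a_p|\ll U.
\]
However, $|a_p|\ge U^{-1/2}|\sig(p)|$, and $\sig(p)$ equals $1$ for $k\ge2$ and $1+p^z$ for $k=1$. By the prime number theorem the last sum is $\gg U^{q-1/2}/\log U$. Since $q\ge2$, this is a contradiction. \qed

\section{Concluding remarks}
Theorem \ref{main} concerns finite intervals away from the origin, as does \cite[Theorem 2.2]{dmv}. By Proposition \ref{smooth}, the formula extends for $\Re(z)>-1$ to test functions that are constant near the origin. We have not characterized the admissible functions that are singular at the origin or have unbounded support.

For exceptional $z$, condition (C) is indispensable when $\rho=0$ and redundant when $\rho\ge\frac12$. Theorem \ref{main} holds for the intermediate orders as well, but we have not determined the order at which (C) starts to follow from (A) and (B).

\end{document}
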